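\documentclass[oneside,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\numberwithin{equation}{section}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\BB{\mathcal{B}}
\def\CC{\mathcal{C}}
\def\EE{\mathcal{E}}
\def\JJ{\mathcal{J}}
\def\NN{\mathcal{N}}
\def\XX{\mathcal{X}}
\def\YY{\mathcal{Y}}
\def\TT{\mathfrak{T}}
\def\WW{\mathsf{W}}
\def\QQ{\mathsf{Q}}
\def\Sp{\mathsf{S}}
\def\cc{\mathsf{c}}
\def\LL{\mathrm{L}}
\def\dd{\mathrm{d}}
\def\one{\mathbf{1}}

\begin{document}
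\title{A L\'evy--It\^o theorem for nonclassical noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all one-dimensional noises whose spectral sets are countable. They are exactly the noises obtained from the trivial one by transfinite iteration of three operations: attaching independent marks to a stationary local random countable set, adjoining a conditionally Poisson process, and adjoining a conditionally Gaussian process. There is a canonical such iteration, and the data of each of its steps are unique. An arbitrary noise has a largest subnoise of this kind, over which it is black. Every countable ordinal occurs as the length of the iteration, so no noise is universal. Over the Wiener noise we identify the possible L\'evy measures, and show that already the twisted forms of the noise of splitting cannot be classified by countable structures. We also give a necessary and sufficient condition for a local property of Brownian paths to hold along some dense stationary local random countable set. Every almost sure local property does.
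\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and scope}
A noise is a time-homogeneous assignment of $\sigma$-fields to intervals, such that adjacent intervals receive independent $\sigma$-fields, which together generate that of their union. It is classical if it is generated by real processes with independent increments. The L\'evy--It\^o theorem then says what it is made of: Brownian motions and a Poisson process. Tsirelson and Vershik \cite{TV} discovered that there are other noises. Two simple examples are due to Warren. The noise of splitting \cite{W1} adds to a Brownian motion one fair sign at each local minimum. The noise of stickiness \cite{W2} adds to it Poisson marks on the trees coded by its excursions.

In the hope of finding more noises, Tsirelson asked \cite[Question~2e3]{T1} which other random countable sets are, like the local minima, stationary and locally determined by the Brownian path. Vidmar and Warren \cite{VW} constructed a continuum of such sets $M$. They also determined the isomorphisms and the subnoises of the noises $N^M$ obtained by attaching signs to them.

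Here we consider the converse problem. Given an abstract noise, must it be made in some such way, and from what data? The natural measure of nonclassicality is the size of the spectral sets, which are compact subsets of the line \cite[Section~9]{T1}. They are finite exactly for classical noises. They have finitely many accumulation points in the examples just mentioned, and they are perfect for black noises. We solve the problem for all noises with countable spectral sets. Stationary local random countable sets turn out to be one of exactly three building blocks: they are the fixed discontinuities in a conditional L\'evy--It\^o decomposition.

The classical case, without time homogeneity, goes back to L\'evy and to Feldman \cite{F}; see also \cite[Section~6]{T1}. Tsirelson \cite[Section~6]{T2} introduced the superchaoses and observed that they begin an ordinal hierarchy corresponding to the Cantor--Bendixson derivatives of spectral sets. Subnoises defined by parts of the spectrum are treated in \cite{T1,V}. For product systems of Hilbert spaces the derivative corresponds to the cluster construction of Bhat, Lindsay and Mukherjee \cite{BLM}, which builds on \cite{L}. So the hierarchy itself is not new. Our contribution is to determine what its steps are. The resulting picture resembles the structure theorem of Furstenberg and Zimmer \cite{Fu,Z1}, and our theorem on heights is a counterpart of that of Beleznay and Foreman \cite{BF}.

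\subsection{Main results and layout}
Section~\ref{s:prelim} fixes the setting. In Section~\ref{s:triples} we define a \emph{L\'evy triple} over a noise $\GG$. It consists of laws of marks on a stationary local random countable set, a Poisson intensity and a Gaussian covariance, each of them local and stationary over $\GG$. A triple generates an extension of $\GG$, which we call a L\'evy--It\^o extension. The two central results follow.
\begin{enumerate}[(1)]
\item The extensions of $\GG$ that are classical conditionally on $\GG$ are exactly the L\'evy--It\^o extensions, and the triple is a complete invariant (Theorem~\ref{t:LI}).
\item Every noise has a canonical tower of subnoises, each a L\'evy--It\^o extension of its predecessor, and it is black over the top of this tower. Its spectral sets are countable if and only if it can be reached from the trivial noise by L\'evy--It\^o extensions and increasing limits (Theorem~\ref{t:tower}).
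\end{enumerate}
The length of the tower can be any countable ordinal (Theorem~\ref{t:heights}). We do not classify the relatively black remainder.

Section~\ref{s:wiener} treats the Wiener noise. There the spaces of marks and the Poisson intensities reduce to $\sigma$-finite laws of a Brownian path with a singularity at time zero (Proposition~\ref{p:germs}). The invariants cannot be replaced by numbers or by countable structures, even when there is just one sign at each local minimum (Theorem~\ref{t:wild}).

Section~\ref{s:sets} returns to Tsirelson's question. In \cite{VW} it is shown that every stationary local random countable set is the set of times at which the path exhibits some germ event, and a criterion is asked for that recognizes such events. Theorem~\ref{t:select} characterizes the germ events that \emph{contain} one of them. They are also exactly the germ events on which an extension of any of the three types can place new randomness. Finally, Proposition~\ref{p:nonminimal} gives a set that is not a countable union of minimal ones, which answers the last question of \cite[Section~6]{VW}.

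\subsection{General notation}
We write $\mu[f]$ for an integral, $f\cdot\mu$ for an indefinite integral, $f_\star\mu$ for an image measure and $\PP[f|\GG]$ for a conditional expectation. Hilbert spaces are real and separable. Sub-$\sigma$-fields are completed, and intervals are open and non-empty, unless we say otherwise. An elementary set is a finite union of intervals; elementary sets that differ by finitely many points are identified. We put $I^r:=\{t:[t-r,t+r]\subset I\}$. The Borel $\sigma$-field of $\RR$ is $\BB$.

\section{Preliminaries}\label{s:prelim}

\begin{definition}
A \emph{noise} consists of a standard probability space with $\sigma$-field $\FF$, a measurable measure-preserving flow $(T_h)_{h\in\RR}$, and sub-$\sigma$-fields $\FF_I$ indexed by intervals. We require that $\FF_{(r,s)}$ and $\FF_{(s,t)}$ be independent and generate $\FF_{(r,t)}$, that $\FF=\FF_\RR=\bigvee_n\FF_{(-n,n)}$, and that $T_h^{-1}\FF_I=\FF_{I+h}$. A \emph{subnoise} is a family $\GG_I\subset\FF_I$ with the same properties relative to $\GG:=\GG_\RR$. We then call $\FF$ an \emph{extension} of $\GG$.
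\end{definition}

The notation $\FF_A$ extends to elementary sets by taking joins. Isomorphisms are isomorphisms of measure algebras that respect the structure; an isomorphism \emph{over} $\GG$ is the identity on $\GG$. We pass freely between separable measure algebras with strongly continuous automorphism groups and standard spaces with measurable flows \cite{M}. In particular, the base noise $\GG$ is realized on its own standard space $\Omega$. The conditional probabilities given $\GG$ are denoted by $\PP^\omega$, $\omega\in\Omega$.

Let $\FF$ extend $\GG$. For a partition of $\RR$ into elementary sets $A_i$ we have $\LL^2(\FF)=\bigotimes_i\LL^2(\FF_{A_i})$ and $\PP[\cdot|\GG]=\bigotimes_i\PP[\cdot|\GG_{A_i}]$. Hence $\GG_A=\GG\cap\FF_A$, and the $\FF_{A_i}$ are conditionally independent given $\GG$. Also, the projections
\[
P_A:=\PP[\cdot|\GG\vee\FF_A]
\]
satisfy $P_AP_{A'}=P_{A\cap A'}$ and commute with all $\PP[\cdot|\FF_{A'}]$. Put $U_hf:=f\circ T_h$ and $P_t:=P_{(-\infty,t)}=U_tP_0U_{-t}$. Then $P_t$ is strongly continuous in $t$, and it increases from $P_\emptyset=\PP[\cdot|\GG]$ to the identity.

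\begin{definition}
The \emph{first chaos of $\FF$ over $\GG$} is
\[
H=H(\FF|\GG):=\{f\in\LL^2(\FF):f=P_{(-\infty,t)}f+P_{(t,\infty)}f\text{ for all }t\in\RR\}.
\]
Put $H_I:=H\cap\LL^2(\FF_I)$, $\GG^+_I:=\GG_I\vee\sigma(H_I)$ and $\GG^+:=\GG^+_\RR$. We call $\FF$ \emph{classical over} $\GG$ if $\GG^+=\FF$, and \emph{black over} $\GG$ if $H=\{0\}$.
\end{definition}

Equivalently, $f\in H$ if for each $t$ it is the sum of a $\GG\vee\FF_{(-\infty,t)}$-measurable and a $\GG\vee\FF_{(t,\infty)}$-measurable element of $\LL^2$, both centred given $\GG$. For trivial $\GG$ these are the usual notions, except that we allow the trivial noise to be called black.

As in \cite{VW}, a \emph{stationary local random countable set} over $\GG$ is a random set $M\subset\RR$ with two properties. For each $I$, the set $M\cap I$ is a.s. enumerated by a sequence of $\GG_I$-measurable variables, a coffin value being allowed. For each $h$, $M=h+M\circ T_h$ a.s.

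The Wiener noise lives on the space $\Omega_0$ of continuous paths on $\RR$ that vanish at zero. Its measure is $\WW$, its coordinate process is $B$, and its shifts are $\Delta_h\omega=\omega(h+\cdot)-\omega(h)$. A stationary local random countable set over it is a.s. dense or a.s. empty \cite[Section~3]{VW}. Its only automorphisms are $B\mapsto\pm B$ \cite[p.~184]{T1}.

\section{L\'evy triples and their noises}\label{s:triples}
Fix a noise $\GG$.

\subsection{Local modules and local spaces}
\begin{definition}
A \emph{local module} is a Hilbert space $K$ with a normal unital $*$-representation $k\mapsto gk$ of $\LL^\infty(\GG)$, a projection-valued measure $E$ on $\RR$, a strongly continuous orthogonal group $(U_h)$, and closed subspaces $K_I$, such that:
\begin{enumerate}[label=(M\arabic*)]
\item $E$ commutes with $\LL^\infty(\GG)$, $U_h(gk)=(g\circ T_h)U_hk$, and $U_hE(I)=E(I+h)U_h$;
\item $K_I$ increases with $I$, is invariant under $E$ and $\LL^\infty(\GG_I)$, and $U_hK_I=K_{I+h}$;
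\item $k\otimes g\mapsto gk$ extends to a unitary map of $K_I\otimes\LL^2(\GG_{I^c})$ onto $E(I)K$.
\end{enumerate}
\end{definition}

By covariance and separability, $E(\{t\})=0$ for each $t$. For $I\subset J$ we have
\begin{equation}\label{e:local}
E(I)K_J=K_I\otimes\LL^2(\GG_{J\setminus I}).
\end{equation}
Indeed, the right side is contained in the left, and both become $E(I)K$ on tensoring with $\LL^2(\GG_{J^c})$. Note also that if an orthogonal projection commutes with $\LL^\infty(\GG)$, $E$ and $U$, and preserves every $K_I$, then its range is a local module.

For $k\in K$ let $\mu_k$ be the finite $\GG$-measurable random measure on $\RR$ defined by
\[
\PP[g\,\mu_k(D)]=\langle gE(D)k,k\rangle,\qquad g\in\LL^\infty(\GG),\ D\in\BB.
\]
It satisfies
\begin{equation}\label{e:mu}
\mu_{gk}=g^2\mu_k,\qquad \mu_{k+k'}\le2\mu_k+2\mu_{k'},\qquad \mu_{U_hk}(D+h)=\mu_k(D)\circ T_h.
\end{equation}
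If $k\in K_I$, then $\mu_k$ is carried by $I$ and is $\GG_I$-measurable, by (M3).

\begin{lemma}\label{l:atoms}
There is an a.s. smallest random countable set $M(K)$ that a.s. contains the atoms of $\mu_k$ for each $k\in K$. It is stationary and local.
\end{lemma}
\begin{proof}
Let $M_I$ consist of the atoms of the $\mu_k$, with $k$ running over a countable dense subset of $K_I$. It has a $\GG_I$-measurable enumeration. By \eqref{e:mu}, the $k$ for which all atoms of $\mu_k$ lie a.s. in $M_I$ form a closed subspace invariant under $\LL^\infty(\GG)$. By (M3) this subspace contains $E(I)K$. So $M(K):=M_\RR$ is the smallest set in question, and $M(K)\cap I=M_I$ a.s. Stationarity follows from the last identity in \eqref{e:mu}.
\end{proof}

We call $K$ \emph{diffuse} if $M(K)$ is empty.

\begin{proposition}\label{p:H}
For any extension $\FF$ of $\GG$, the space $H$ with its subspaces $H_I$ is a local module in which $E(I)=P_I$. The family $(\GG^+_I)$ is a subnoise.
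\end{proposition}
\begin{proof}
The space $H$ is invariant under the $U_h$, and under every bounded operator that commutes with all $P_A$. This covers the multiplications by $\LL^\infty(\GG)$, the $P_A$ and the $\PP[\cdot|\FF_A]$. On $H$ we have $P_\emptyset=0$ and $P_{(s,t)}=P_t-P_s$. So $E$ exists, and (M1) and (M2) hold.

The map in (M3) is isometric by independence, and its range lies in $E(I)H$. Conversely, an $f\in E(I)H$ belongs to $\LL^2(\FF_I)\otimes\LL^2(\GG_{I^c})$. Expand it as $\sum_if_ig_i$, where $(g_i)$ is an orthonormal basis of $\LL^2(\GG_{I^c})$ consisting of bounded functions. Then $f_i=\PP[g_if|\FF_I]\in H_I$, which proves (M3).

By \eqref{e:local}, $\GG^+_{(r,t)}$ is generated by $\GG^+_{(r,s)}$ and $\GG^+_{(s,t)}$. Since $E((-n,n))\uparrow1$, we also get $\GG^+=\bigvee_n\GG^+_{(-n,n)}$. Independence and homogeneity are inherited from $\FF$.
\end{proof}

\begin{definition}
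A \emph{local space} is a standard $\sigma$-finite measure space $(X,\XX,m)$ with the following further structure. There are measurable maps $\pi:X\to\Omega$ and $\tau:X\to\RR$, with $\pi_\star m\ll\PP$. There is a measurable measure-preserving flow $\theta$ with $\pi\circ\theta_h=T_h\circ\pi$ and $\tau\circ\theta_h=\tau-h$ a.e. On each set $\{\tau\in I\}$ there is a $\sigma$-finite sub-$\sigma$-field $\XX_I$, such that:
\begin{enumerate}[label=(X\arabic*)]
\item $\XX_I$ increases with $I$, and $\theta_h^{-1}\XX_I=\XX_{I+h}$;
\item on $\{\tau\in I\}$, the $\sigma$-field $\XX_I$ contains $\sigma(\tau)$ and $\pi^{-1}\GG_I$, and together with $\pi^{-1}\GG_{I^c}$ it generates $\XX$;
\item $m(\Gamma\cap\pi^{-1}G)=m(\Gamma)\PP(G)$ for $\Gamma\in\XX_I$ and $G\in\GG_{I^c}$.
\end{enumerate}
\end{definition}

One should think of $x\in X$ as something that may happen at time $\tau(x)$ when the base noise is $\pi(x)$. The $\sigma$-field $\XX_I$ records what can be seen of it from within $I$. The axioms say that $\LL^2(m)$, with the subspaces $\LL^2(\XX_I)$, is a local module.

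Disintegrate $m=\int m^\omega\,\PP(\dd\omega)$ along $\pi$. By (X3),
\begin{equation}\label{e:fibre}
\tau_\star(v\cdot m^\omega)\text{ is $\GG_I$-measurable for }v\in\LL^1(\XX_I).
\end{equation}
We call $X$ \emph{diffuse} if $\LL^2(m)$ is diffuse. This means that a.s. $m^\omega(\tau=t)=0$ for all $t$.

At the other extreme, a local space $(Y,\YY,m_Y)$ is a \emph{space of marks} on a random countable set $M$ if a.s.
\[
m_Y^\omega=\sum_{t\in M(\omega)}m_Y^{\omega,t},
\]
where each $m_Y^{\omega,t}$ is a probability carried by $\{\tau=t\}$ and is not a point mass. Then $M$ is stationary and local, by Lemma~\ref{l:atoms}. Let $\bar u:=m_Y^{\pi,\tau}[u]$ be the fibre mean of $u$. By \eqref{e:fibre}, the projection $u\mapsto\bar u$ preserves every $\LL^2(\YY_I)$. So $\LL^2_0(m_Y):=\{u\in\LL^2(m_Y):\bar u=0\}$ is a local module.

\begin{definition}
A \emph{L\'evy triple} over $\GG$ is a triple $\TT=(Y,X,K)$ consisting of a space of marks, a diffuse local space and a diffuse local module. Any of them may be zero. Two triples are isomorphic if their components are, by isomorphisms that respect all of the structure listed above.
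\end{definition}

\subsection{Construction}
Given a triple, form the local module $H^\TT:=\LL^2_0(m_Y)\oplus\LL^2(m_X)\oplus K$. For $z=(u,v,k)\in H^\TT$ put
\begin{equation}\label{e:LK}
\Phi(z):=\prod_{t\in M}m_Y^{\omega,t}[e^{iu}]\cdot\exp\Big(m_X^\omega[e^{iv}-1-iv]-\tfrac12\mu_k(\RR)\Big).
\end{equation}
The product converges, because $\sum_t|m_Y^{\omega,t}[e^{iu}]-1|\le m_Y^\omega[u^2]/2$.

\begin{proposition}\label{p:construct}
There are an extension $\FF=\FF^\TT$ of $\GG$ and a linear map $\xi:H^\TT\to\LL^2(\FF)$ such that
\begin{equation}\label{e:char}
\PP[e^{i\xi(z)}|\GG]=\Phi(z),\qquad \FF_I=\GG_I\vee\sigma(\xi(H^\TT_I)),\qquad \xi(U_hz)=\xi(z)\circ T_h.
\end{equation}
These properties determine $\FF$ up to isomorphism over $\GG$. The map $\xi$ is an isomorphism of local modules onto $H(\FF|\GG)$. In particular, $\FF$ is classical over $\GG$.
\end{proposition}

We call $\FF^\TT$ the \emph{L\'evy--It\^o extension} of $\GG$ by $\TT$.

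\begin{proof}
Decompose $K=\int^\oplus K^\omega\,\PP(\dd\omega)$. Given $\omega$, take independently a mark $y_t$ of law $m_Y^{\omega,t}$ for each $t\in M$, a Poisson process $\Pi$ of intensity $m_X^\omega$, and an isonormal Gaussian process $\gamma$ on $K^\omega$. All spaces being standard, this can be done measurably in $\omega$. Put
\[
\xi(u,v,k):=\sum_{t\in M}u(y_t)+\int v\,\dd(\Pi-m_X^\omega)+\gamma(k(\omega)),
\]
the sum and the integral being taken in $\LL^2$. This is an $\LL^\infty(\GG)$-linear isometry, and it has the first property in \eqref{e:char}. Define $\FF_I$ by the second.

Let $I,I'$ be disjoint, $z\in H^\TT_I$ and $z'\in H^\TT_{I'}$. Then $\Phi(z+z')=\Phi(z)\Phi(z')$. By \eqref{e:fibre} the two factors are measurable for $\GG_I$ and $\GG_{I'}$ respectively. Hence, for bounded $g$ and $g'$ measurable for these two $\sigma$-fields,
\[
\PP[ge^{i\xi(z)}g'e^{i\xi(z')}]=\PP[g\Phi(z)]\,\PP[g'\Phi(z')].
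\]
So $\FF_I$ and $\FF_{I'}$ are independent. The generating properties follow from \eqref{e:local}, as in Proposition~\ref{p:H}.

We have $\Phi(U_hz)=\Phi(z)\circ T_h$. So the substitution $g\mapsto g\circ T_h$, $\xi(z)\mapsto\xi(U_hz)$ preserves joint laws, and defines an automorphism of the measure algebra of $\FF$. These automorphisms form a group. It is strongly continuous, as one sees on the total set of variables $ge^{i\xi(z)}$. Thus $\FF$ is a noise satisfying \eqref{e:char}. It is unique because $\Phi$ determines the joint law of $\GG$ and $\xi$.

The variable $\xi(E(I)z)$ is $\GG\vee\FF_I$-measurable and centred given $\GG$. Hence $\xi$ maps into $H$ and intertwines $E(I)$ with $P_I$. To see that it is onto, let $f\in H$ be orthogonal to its range. The Hoeffding decomposition for the marks and the Wiener--It\^o decompositions for $\Pi$ and $\gamma$ split $\LL^2(\PP^\omega)$ into chaoses of total order $p=0,1,2,\ldots$. For a.e. $\omega$, the components of $f$ of orders $0$ and $1$ vanish. Take finite partitions $(I_i)$ of $\RR$ whose sets of endpoints increase to the rationals. The operator $\sum_iP_{I_i}$ fixes $f$. On the chaos of order $p\ge2$ it multiplies kernels by the indicator that the times of all $p$ arguments lie in the same $I_i$. These times are a.e. distinct, since $X$ and $K$ are diffuse and a Hoeffding term involves distinct marks. So the indicator tends to zero, and $f=0$.

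Finally $\xi(H^\TT_I)\subset H_I$, and (M3) for both modules forces equality.
\end{proof}

\begin{example}
Over the trivial noise a stationary countable set is empty. A local space is then the product of a $\sigma$-finite measure space with Lebesgue measure, and a local module is a multiple of $\LL^2(\RR)$. These are the classical data. Over the Wiener noise, the noise $N^M$ of \cite{VW} has a space of two-valued marks on $M$, and $X$ and $K$ are zero. The Poisson marking in \cite{W2} is the model for the second component.
\end{example}

\section{The L\'evy--It\^o decomposition of an extension}

\begin{theorem}\label{t:LI}
Let $\FF$ be any extension of any noise $\GG$. Then $\GG^+$ is isomorphic over $\GG$ to $\FF^\TT$ for a L\'evy triple $\TT$, which is unique up to isomorphism. Thus $\TT\mapsto\FF^\TT$ is a bijection from isomorphism classes of L\'evy triples onto isomorphism classes, over $\GG$, of extensions that are classical over $\GG$.
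\end{theorem}

For a single $f\in H$ the classical theory of independent increments applies under $\PP^\omega$. The task is to assemble its output into objects that are local, stationary and independent of all choices. We do so by taking the Campbell measure of all the jumps at once.

\begin{proof}
Let $\FF$ live on $\tilde\Omega$, and put $M:=M(H)$.

\emph{Step 1: the jumps.} For $f\in H$ let $Z^f$ be the c\`adl\`ag version of the martingale $(P_tf)_{t\in\RR}$, and put $jf(t):=Z^f_t-Z^f_{t-}$. For fixed $t$ we have $jf(t)=0$ a.s., since $P_t$ is continuous. Up to indistinguishability $j$ is linear, and
\begin{equation}\label{e:j}
j(gf)=g\,jf,\qquad j(E(I)f)=\one_I\,jf,\qquad j(U_hf)(t)=jf(t-h)\circ T_h.
\end{equation}
Also $\PP[\sum_tjf(t)^2]\le\|f\|^2$. If $f\in H_I$, then $Z^f$ is $\FF_I$-measurable and jumps only in $I$.

For a.e. $\omega$, the increments of $Z^f$ over disjoint rational intervals $I$ are independent under $\PP^\omega$. They are centred, with variances $\mu_f(I)$. Passing to limits, with Doob's inequality for domination, we see that under $\PP^\omega$ the process $Z^f$ is a square-integrable martingale with independent increments, and that
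\begin{equation}\label{e:fixed}
\PP^\omega[jf(t)]=0,\qquad \PP^\omega[jf(t)^2]=\mu_f(\{t\})\qquad\text{for all }t\in\RR.
\end{equation}

Let $\JJ_I$ be the union of $M\cap I$ and the jump times of the $Z^f$, with $f$ running over a countable dense subset of $H_I$. It has an $\FF_I$-measurable enumeration. The $f\in H$ for which $jf$ a.s. vanishes off $\JJ_I$ form a closed subspace invariant under $\LL^\infty(\GG)$. This subspace therefore contains $E(I)H$. It follows that $\JJ:=\JJ_\RR$ is a.s. independent of the choice of dense subset, and that $\JJ\cap I=\JJ_I$. With \eqref{e:j} we conclude that $\JJ$ is a stationary local random countable set over $\FF$.

\emph{Step 2: the two local spaces.} On $\tilde\Omega\times\RR$ consider the Campbell measure
\[
\cc[v]:=\PP\Big[\sum_{t\in\JJ}v(\cdot,t)\Big].
\]
It is $\sigma$-finite and invariant under $\theta_h(\tilde\omega,t):=(T_h\tilde\omega,t-h)$. Let $\pi$ and $\tau$ be the projections to $\Omega$ and $\RR$. On $\{\tau\in I\}$ let $\CC_I$ be generated by $\pi^{-1}\GG_I$, $\tau$ and the functions $jf$, $f\in H_I$. Put $\CC:=\CC_\RR$.

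We check that $(\CC,\cc)$ is a local space. Up to a null set, $\{\tau\in I\}$ is covered by the graphs of a $\GG_I$-measurable enumeration of $M\cap I$ and by countably many sets $\{|jf|>1/n\}$ with $f\in H_I$. These have finite measure, so $\CC_I$ is $\sigma$-finite. Property (X1) follows from \eqref{e:j}. For (X2), note that $\one_I\,jf=j(E(I)f)$ is by (M3) a limit in $\LL^2(\cc)$ of sums of functions $g\,jf'$, with $g\in\LL^\infty(\GG_{I^c})$ and $f'\in H_I$. For (X3), note that if $\Gamma\in\CC_I$, then $\sum_{t\in\JJ}\one_\Gamma(\cdot,t)$ is $\FF_I$-measurable, and so independent of $\GG_{I^c}$.

Since $M$ is stationary and local over $\GG$, this local space is the disjoint union of two local spaces,
\[
Y:=\{\tau\in M\},\qquad X:=\{\tau\notin M\}.
\]
The disintegration of $\cc$ is $\cc^\omega[v]=\PP^\omega[\sum_{t\in\JJ}v(\cdot,t)]$. By \eqref{e:fixed}, for a.e. $\omega$ and all $t$,
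\[
\cc^\omega(\tau=t)=\PP^\omega(t\in\JJ)=\one_{M(\omega)}(t).
\]
So $X$ is diffuse. For $t\in M(\omega)$ some $jf(t)$ has mean zero and positive variance. So the fibre of $Y$ at $t$ is a non-degenerate probability, and $Y$ is a space of marks on $M$. By \eqref{e:fixed} again, $j$ maps $H$ into the local module
\[
L:=\LL^2_0(m_Y)\oplus\LL^2(m_X).
\]

\emph{Step 3: compensated sums.} Let $v\in L\cap\LL^1(\cc)$, and put
\[
V_t:=\sum_{s\in\JJ,\ s\le t}v(\cdot,s)-\cc^\omega[v;\tau\le t].
\]
By (X2), the function $v\one_{\{\tau\in I\}}$ has a $(\GG\vee\FF_I)\otimes\BB$-measurable version. Hence the increment of $V$ over $I$ is $\GG\vee\FF_I$-measurable. It is centred given $\GG$. Thus $V$ is a martingale of integrable variation in the filtration $(\GG\vee\FF_{(-\infty,t)})_t$.

The subtracted term is continuous in $t$, because $X$ is diffuse and $v$ has zero fibre means on $Y$. So the jumps of $V$ are the values of $v$ on $\JJ$, and
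\[
[V]_\infty=\sum_{t\in\JJ}v(\cdot,t)^2,\qquad [V,Z^f]_\infty=\sum_{t\in\JJ}v(\cdot,t)\,jf(t).
\]
Taking expectations, we find that $\xi(v):=V_\infty$ belongs to $H$, and that
\[
\|\xi(v)\|=\|v\|,\qquad j\xi(v)=v,\qquad\langle\xi(v),f\rangle=\langle v,jf\rangle\quad(f\in H).
\]
If $v\in L_I$, then $\xi(v)\in H_I$, by \eqref{e:fibre}. Integrable functions are dense in each $L_I$, since subtracting the fibre mean preserves integrability. So $\xi$ extends to an isometry $L\to H$ with adjoint $j$, and $\xi(L_I)\subset H_I$.

By \eqref{e:j}, $j$ intertwines the module operations. Hence so does $\xi$. Therefore $\xi j$ is an orthogonal projection that commutes with these operations and preserves every $H_I$. It follows that $K:=\ker j$ is a local module. It is diffuse by \eqref{e:fixed}. Thus $\TT:=(Y,X,K)$ is a L\'evy triple. Extending $\xi$ by the identity on $K$, we get an isomorphism of local modules $\xi:H^\TT\to H$.

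\emph{Step 4: the conditional law.} Let $f=\xi(u,v,k)$. We apply to $Z^f$, under $\PP^\omega$, the L\'evy--Khintchine formula for processes with independent increments and fixed discontinuities \cite[Theorem~II.4.15]{JS}. For a square-integrable martingale no truncation is needed, and the formula reads
\[
\PP^\omega[e^{if}]=\prod_{t\in M}\PP^\omega[e^{i\,jf(t)}]\cdot\exp\Big(\PP^\omega\Big[\sum_{t\notin M}\big(e^{i\,jf(t)}-1-i\,jf(t)\big)\Big]-\tfrac12a(\omega)\Big).
\]
Here $a(\omega)=\PP^\omega[f^2]-\cc^\omega[(jf)^2]$ is the variance of the continuous part. Now $jf=u\oplus v$, and $a=\mu_k(\RR)$ because $\xi$ is an $\LL^\infty(\GG)$-linear isometry. So the right side is $\Phi(u,v,k)$. Thus $\GG^+$ and $\xi$ satisfy \eqref{e:char}, and $\GG^+$ is isomorphic to $\FF^\TT$ over $\GG$.

\emph{Step 5: uniqueness.} The triple just constructed is determined by the extension $\GG^+$. So it suffices to show that the construction, applied to $\FF^{\TT'}$ with $\TT'=(Y',X',K')$, returns $\TT'$. Use the model of Proposition~\ref{p:construct}, with its map $\xi'$. The marks are non-degenerate, so $M(H)$ is the set on which they sit. Since $X'$ is diffuse, the points of $\Pi$ have distinct times, none of them in $M$. Since $K'$ is diffuse, the Gaussian terms have continuous paths. Hence $\JJ=M\cup\tau(\Pi)$.

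Let $\Lambda(\tilde\omega,t)\in Y'\sqcup X'$ be the mark or the Poisson point at the time $t\in\JJ$. Then $\Lambda$ respects $\pi$ and $\tau$, it carries $\cc$ to $m_{Y'}\oplus m_{X'}$, and
\[
j\xi'(u,v,k)=(u\oplus v)\circ\Lambda.
\]
On $\{\tau\in I\}$, the functions $u\oplus v$ coming from $H_I^{\TT'}$, together with $\tau$ and $\pi^{-1}\GG_I$, generate the local $\sigma$-field of $Y'\sqcup X'$. Here we use that the fibre mean of an integrable $\YY'_I$-measurable function is $\GG_I\otimes\BB$-measurable, by \eqref{e:fibre}. So $\Lambda$ pulls this local $\sigma$-field back onto $\CC_I$. It intertwines the flows, because it does so on these generators. Finally $\ker j=\xi'(K')$. Thus the two triples are isomorphic.
\end{proof}

\section{The canonical tower of a noise}

\subsection{The structure theorem}
We recall the spectral resolution of a noise $\FF$ \cite[Section~9b]{T1}. It is the unique projection-valued measure $\Sp$ on the space of compact sets $C\subset\RR$ such that $\Sp(t\in C)=0$ for each $t$, and
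\[
\Sp(C\subset A)=\PP[\cdot|\FF_A]\qquad\text{for elementary }A.
\]
The events $\{C\subset A\}$ form a generating $\pi$-system, which has two consequences. First, the spectral resolution of a subnoise is the restriction of $\Sp$ to its $\LL^2$ space. Second, for a Borel family $\mathcal D$ of compact sets,
\begin{equation}\label{e:tensor}
\Sp(C\cap A\in\mathcal D)=\Sp(\mathcal D)|_{\LL^2(\FF_A)}\otimes1\qquad\text{on }\LL^2(\FF_A)\otimes\LL^2(\FF_{A^c}).
\end{equation}
We write $C^{(\alpha)}$ for the Cantor--Bendixson derivatives of $C$. For countable $\alpha$ they are Borel functions of $C$.

Define subnoises $\FF^\alpha$ as follows. The noise $\FF^0$ is trivial, $\FF^{\alpha+1}:=(\FF^\alpha)^+$, and $\FF^\lambda:=\bigvee_{\alpha<\lambda}\FF^\alpha$ at limit ordinals. Thus $\FF^1$ is the classical part. By separability there is a least countable ordinal $\kappa$ with $\FF^{\kappa+1}=\FF^\kappa$. We call it the \emph{height} of $\FF$.

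\begin{theorem}\label{t:tower}
Let $\FF$ be a noise of height $\kappa$.
\begin{enumerate}[(i)]
\item Each $\FF^{\alpha+1}$ is the L\'evy--It\^o extension of $\FF^\alpha$ by a triple that is unique up to isomorphism, and $\FF$ is black over $\FF^\kappa$.
\item For countable $\alpha$, $\PP[\cdot|\FF^\alpha]=\Sp(C^{(\alpha)}=\emptyset)$. Moreover $\PP[\cdot|\FF^\kappa]=\Sp(C\text{ is countable})$.
\item Almost all spectral sets of $\FF$ are countable if and only if $\FF$ is the last term of a well-ordered chain of subnoises that starts from the trivial noise, makes a L\'evy--It\^o extension at each successor stage and takes the join at each limit stage.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{t:LI} and the definition of $\kappa$.

We prove the first formula in (ii) by induction. It holds for $\alpha=0$. It passes to a limit ordinal $\lambda$, since by compactness $C^{(\lambda)}$ is empty only if an earlier derivative is. Assume it for $\alpha$, and take $\GG=\FF^\alpha$. By \eqref{e:tensor},
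\begin{equation}\label{e:PA}
\PP[\cdot|\FF^\alpha\vee\FF_A]=\Sp(C^{(\alpha)}\subset A).
\end{equation}
Inserting this in the definition of the first chaos shows that
\begin{equation}\label{e:Hspec}
H=H(\FF|\FF^\alpha)\text{ is the range of }\Sp(|C^{(\alpha)}|=1).
\end{equation}
We must show that $\LL^2(\GG^+)$ is the range of $\Sp(|C^{(\alpha)}|<\infty)$.

Partition $\RR$ at finitely many rational points into intervals $I_i$. Consider the event that $C^{(\alpha)}$ has exactly one point in each $I_i$. By \eqref{e:tensor} and \eqref{e:Hspec} its spectral subspace is $\bigotimes_iH_{I_i}$, which lies in $\LL^2(\GG^+)$. Countably many such events cover $\{0<|C^{(\alpha)}|<\infty\}$. This gives one inclusion.

For the other, let $F=ge^{if}$ with $f\in H$ and $g\in\LL^\infty(\GG)$, $|g|\le1$. The real and imaginary parts of such variables are total in $\LL^2(\GG^+)$. The variable $ge^{i(f-P_If)}$ is $\GG\vee\FF_{I^c}$-measurable and lies within $\|P_If\|$ of $F$. So \eqref{e:PA} gives
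\[
\sum_i\|\Sp(C^{(\alpha)}\cap I_i\ne\emptyset)F\|^2=\sum_i\|F-P_{I_i^c}F\|^2\le\sum_i\|P_{I_i}f\|^2=\|f\|^2.
\]
On refining the partition we see that $|C^{(\alpha)}|$ is integrable for the spectral measure of $F$, and hence finite. The induction is complete.

For $\alpha=\kappa$ we have $H_I=\{0\}$. By \eqref{e:tensor} and \eqref{e:Hspec}, $\Sp(|C^{(\kappa)}\cap I|=1)=0$ for every rational $I$. Thus $C^{(\kappa)}$ a.e. has no isolated point. A non-empty perfect set is uncountable, and $C\setminus C^{(\kappa)}$ is countable. So a.e. $C$ is countable exactly when $C^{(\kappa)}$ is empty. This proves (ii).

If the spectral sets are countable, then $\FF=\FF^\kappa$, and the canonical tower is a chain as in (iii). For the converse, let $\GG\subset\GG'$ be subnoises. If $f$ is in the first chaos over $\GG$ of $\FF$, or of a subnoise of $\FF$, then $f-\PP[f|\GG']\in H(\FF|\GG')$. This is seen by centring the two summands of $f$ given $\GG'$. By induction, the $\alpha$-th term of any chain as in (iii) lies in $\FF^\alpha$. Hence $\FF=\FF^\kappa$.
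\end{proof}

By (ii), any subnoise $\GG$ satisfies
\begin{equation}\label{e:hered}
\GG^\alpha=\GG\cap\FF^\alpha.
\end{equation}
In particular, its height is at most that of $\FF$.

\subsection{Twisted signs and towers of every height}\label{s:twist}
A space of marks need not be a product, because the local $\sigma$-fields may read a mark in different ways. The following device is due to Tsirelson \cite[Section~10]{T3}, who used it at the Brownian local minima to study automorphisms of product systems.

Let $M$ be a stationary local random countable set over $\GG$. Give $\Omega\times\RR$ the Campbell measure of $M$ and the flow $\theta_h(\omega,t)=(T_h\omega,t-h)$. Put $r_n:=2^{-n}$ for $n\ge0$. A \emph{twist} is a sequence of $\theta$-invariant measurable functions $\varepsilon_n:\Omega\times\RR\to\{-1,1\}$ such that, for every $I$, the function $\varepsilon_n$ has a $\GG_I\otimes\BB$-measurable version on $\{t\in I,\ t+r_n\in I\}$.

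Let $Y:=\Omega\times\RR\times\{-1,1\}$. The last coordinate $\eta_0$ is a fair sign on which the flow acts trivially. Put
\[
\eta_{n+1}:=\varepsilon_n\eta_n,\qquad N_I(t):=\min\{n\ge0:t+r_n\in I\}\quad(t\in I).
\]
On $\{t\in I\}$ let $\YY_I$ be generated by $\GG_I\otimes\BB$ and $\eta_{N_I}$. If $I\subset J$, then $\eta_{N_I}=\eta_{N_J}\prod_{N_J\le n<N_I}\varepsilon_n$, so $\YY_I\subset\YY_J$. Given $(\omega,t)$, the variable $\eta_{N_I}$ is a fair sign that determines $\eta_0$. Together with the stationarity and locality of $M$, this gives (X1)--(X3). So $Y$ is a space of marks.

We denote the L\'evy--It\^o extension by $(Y,0,0)$ by $\FF^\varepsilon$. In it, each $t\in M$ carries signs $\eta_n(t)$, and $\eta_n(t)$ is visible from every interval containing $[t,t+r_n]$. Over the Wiener noise, the twist $\varepsilon_n\equiv1$ gives $N^M$.

\begin{theorem}\label{t:heights}
Every countable ordinal is the height of a noise with countable spectral sets. Consequently no noise contains copies of all such noises as subnoises.
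\end{theorem}

\begin{proof}
For each countable $\alpha$ we construct a noise $\NN=\NN_\alpha$ with two properties. First, $\NN=\NN^{\alpha+1}$. Second, for every $I$ there is an $\NN_I$-measurable sign that is centred given $\NN^\alpha$. Such a noise has height $\alpha+1$. By \eqref{e:hered}, independent products of these noises realize the limit heights, and the last assertion follows too.

For $\alpha=0$ take the Wiener noise. For $\alpha=1$ take the noise of splitting, whose classical part is the Wiener noise \cite[Section~7]{VW}.

Let $\alpha\ge2$. Choose $1\le\beta_0\le\beta_1\le\cdots<\alpha$ with $\sup_n(\beta_n+1)=\alpha$. Let $\GG$ be the independent product of the Wiener noise and of one copy of $\NN_{\beta_n}$ for each $n$. In the $n$-th copy choose a sign $e_n$ that is measurable for the interval $(\frac58r_n,\frac34r_n)$ and is centred given level $\beta_n$ of its tower. Let $M$ be the set of local minima of $B$, and put $\varepsilon_n(\omega,t):=e_n(T_t\omega)$.

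The set $M$ is independent of the $n$-th copy. So any two measurable modifications of the process $(e_n\circ T_t)_t$ in that copy agree on $M$, and $\varepsilon$ is a twist. For the same reason, if $\rho$ is a $\sigma(B)$-measurable time and $\rho_l\to\rho$ are its dyadic approximations, then
\begin{equation}\label{e:approx}
e_n\circ T_{\rho_l}\to e_n\circ T_\rho\quad\text{in }\LL^2.
\end{equation}
Let $\FF:=\FF^\varepsilon$. By \eqref{e:hered} we have $\GG\subset\FF^\alpha$. As in the last part of the proof of Theorem~\ref{t:tower}, it follows that $\FF=\FF^{\alpha+1}$.

Let $I$ be bounded and let $\rho$ be the minimizer of $B$ on $I$. The sign $\zeta:=\eta_{N_I(\rho)}(\rho)$ is $\FF_I$-measurable. We show that it is centred given $\FF^\alpha$. Fix $n_0\le n_1$ and $d\in\RR$, and put
\[
G:=\{N_I(\rho)=n_0,\ d<\rho<d+r_{n_1}/8\},\qquad I_n:=d+(\tfrac58r_n,\tfrac78r_n).
\]
The intervals $I_n$ are disjoint. Let $n_0\le n\le n_1$. On $G$ the interval $\rho+(\frac58r_n,\frac34r_n)$ lies in $I_n$, the interval $[\rho,\rho+r_{n+1}]$ lies strictly to the left of $I_n$, and
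\[
\zeta=\eta_{n+1}(\rho)\prod_{k=n_0}^ne_k\circ T_\rho.
\]
The $\sigma$-field $\mathcal A_n:=\FF^{\beta_n}\vee\FF_{I_n^c}$ contains $\sigma(B)$, since $\beta_n\ge1$. So $G\in\mathcal A_n$, and on $G$ every factor except $e_n\circ T_\rho$ is $\mathcal A_n$-measurable. For fixed $t\in(d,d+r_{n_1}/8)$ we have $\PP[e_n\circ T_t|\mathcal A_n]=\PP[e_n\circ T_t|\FF^{\beta_n}]=0$. By \eqref{e:approx}, $\PP[\zeta\one_G|\mathcal A_n]=0$.

By \eqref{e:PA}, this says that $C^{(\beta_n)}$ meets $I_n$, almost everywhere for the spectral measure of $\zeta\one_G$. As the $\beta_n$ are nondecreasing, this measure is carried by
\[
\{C:|C^{(\beta_n)}|>n_1-n\text{ for }n_0\le n\le n_1\}.
\]
This event does not depend on $d$. Sum over the multiples $d$ of $r_{n_1}/8$, let $n_1\to\infty$, and then sum over $n_0$. We find that every $C^{(\beta_n)}$ is infinite, almost everywhere for the spectral measure of $\zeta$. By compactness $C^{(\alpha)}=\bigcap_nC^{(\beta_n+1)}$ is then non-empty. So $\PP[\zeta|\FF^\alpha]=0$, and we may take $\NN_\alpha:=\FF$.
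\end{proof}

\section{Extensions of the Wiener noise}\label{s:wiener}
From now on $\GG$ is the Wiener noise.

\subsection{Reduced triples and L\'evy germs}
Call a triple $\TT$ \emph{reduced} if no non-zero $z\in H^\TT$ satisfies $E(I)z\in H^\TT_I$ for all $I$.

\begin{corollary}\label{c:wiener}
The noises with $\FF^1=\GG$ and $\FF^2=\FF$ are exactly the $\FF^\TT$ with $\TT$ reduced. Two of them are isomorphic if and only if their triples are isomorphic, possibly after the substitution $B\mapsto-B$ in one of them. Every triple of the form $(Y,0,0)$ is reduced.
\end{corollary}

In the language of \cite{T2,VW}, this classifies the noises that have Wiener stable part and only superchaoses of finite order.

\begin{proof}
The ordinary first chaos of $\FF^\TT$ is invariant under $\PP[\cdot|\GG]$. So the classical part exceeds $\GG$ exactly when this chaos has a non-zero element that is centred given $\GG$. Such elements are the non-zero $f\in H$ with $E(I)f\in H_I$ for all $I$. The first two claims now follow from Theorem~\ref{t:LI}, since an isomorphism preserves classical parts and so acts on $B$ by a sign.

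Suppose that $E(I)z\in H^\TT_I$ for all $I$. Then $\mu_z(I)$ is $\GG_I$-measurable. Hence $\mu_z((-\infty,t])+\WW[\mu_z((t,\infty))]$ is a right-continuous version of the Brownian martingale closed by $\mu_z(\RR)$. It is therefore continuous, and $\mu_z$ has no atoms. If $X$ and $K$ vanish, then $\mu_z$ is purely atomic, and so $z=0$.
\end{proof}

For a L\'evy process, stationarity reduces the intensity of jumps to a L\'evy measure. There is a similar reduction here.

\begin{definition}
A \emph{L\'evy germ} is a standard $\sigma$-finite measure space $(\Xi,\QQ)$ with an increasing family $(\EE_r)_{r>0}$ of $\sigma$-finite sub-$\sigma$-fields and a measurable map $b:\Xi\to\Omega_0$, such that:
\begin{enumerate}[label=(G\arabic*)]
\item $b|_{[-r,r]}$ is $\EE_r$-measurable, and $\EE_r$ and $b$ together generate the whole $\sigma$-field;
\item $\QQ(\Gamma\cap\{b\in G\})=\QQ(\Gamma)\WW(G)$ if $\Gamma\in\EE_r$ and $G$ is a Borel event of the increments outside $[-r,r]$;
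\item $\int_\RR(\Delta_tb)_\star\QQ\,\dd t\ll\WW$.
\end{enumerate}
\end{definition}

Thus $b$ is Brownian away from zero, and $(\EE_r)$ has no source of information other than $b$ at any positive distance from zero. To a L\'evy germ attach
\begin{equation}\label{e:germ}
X:=\Xi\times\RR,\quad m:=\QQ\otimes\dd t,\quad\pi(y,t):=\Delta_{-t}b(y),\quad\tau(y,t):=t,\quad\theta_h(y,t):=(y,t-h).
\end{equation}
On $\Xi\times I$ let $\XX_I$ be generated by $\tau$, $\pi^{-1}\GG_I$ and the sets $\Gamma\times I^r$, with $r>0$ and $\Gamma\in\EE_r$.

\begin{proposition}\label{p:germs}
This construction is a bijection from isomorphism classes of L\'evy germs onto isomorphism classes of local spaces over the Wiener noise.
\end{proposition}

\begin{proof}
Start with a L\'evy germ. Condition (G3) says that $\pi_\star m\ll\WW$. Property (X1) and $\sigma$-finiteness are clear. Property (X2) follows from (G1), since $b=\Delta_\tau\pi$. For (X3), let $t\in I\neq\RR$ be at distance $r$ from $I^c$. The sections at $t$ of the generators of $\XX_I$ lie in $\EE_r\vee\sigma(b|_{I-t})$. So (G2) and Fubini's theorem give (X3).

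Now let $X$ be any local space. After a change on a null set, $\pi$ and $\tau$ are equivariant everywhere on an invariant conull set \cite[Proposition~B.5]{Z2}, to which we restrict. Put $\Xi:=\{\tau=0\}$ and $b:=\pi|_\Xi$. The bijection $(y,t)\mapsto\theta_{-t}y$ identifies $X$ with $\Xi\times\RR$. It turns $m$ into a translation-invariant $\sigma$-finite measure, hence into $\QQ\otimes\dd t$ for a $\sigma$-finite $\QQ$. So \eqref{e:germ} and (G3) hold. Define
\[
\EE_r:=\{\Gamma:\Gamma\times J^r\in\XX_J\text{ for all intervals }J\}.
\]
It suffices here to test bounded $J$. These $\sigma$-fields increase with $r$, and $b|_{[-r,r]}$ is $\EE_r$-measurable.

Let $I$ have length at most $r$, let $v\in\LL^2(\XX_I)$, and put $\hat v(y):=\int v(y,s)\,\dd s$. For bounded $J$ and $t\in J^r$,
\[
\hat v(y)=\int_{\{h:I+h\subset J\}}(v\circ\theta_h)(y,t)\,\dd h.
\]
The right side is a Bochner integral in $\LL^2(\XX_J)$. So $\hat v$ is $\EE_r$-measurable. Taking $v>0$ on $\Xi\times I$ shows that $\EE_r$ is $\sigma$-finite. Replacing $v$ by $v\one_D(\tau)$ for all $D\in\BB$ shows that
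\begin{equation}\label{e:small}
\XX_I\subset\EE_r\otimes\BB\quad\text{up to null sets, whenever }|I|\le r.
\end{equation}
With (X2), this gives the generating property in (G1).

For (G2), let $\Gamma\in\EE_r$ have finite measure. Let $g$ be a bounded continuous function of finitely many increments outside $[-r',r']$, where $r'>r$. For small $\delta$, property (X3) on $(-r-\delta,r+\delta)$ gives
\[
\int_{-\delta}^\delta\QQ[g(\Delta_{-t}b);\Gamma]\,\dd t=2\delta\,\QQ(\Gamma)\WW[g].
\]
Divide by $2\delta$, let $\delta\downarrow0$, and use a monotone class argument.

We have found a L\'evy germ. The local $\sigma$-field that it assigns to $J$ lies in $\XX_J$ by definition. Conversely, cover $J$ by countably many intervals $I$, each satisfying $|I|\le r$ and $I\subset J^r$ for some $r$. On $\{\tau\in I\}$ we have $\XX_J=\XX_I\vee\pi^{-1}\GG_J$ by \eqref{e:local}, and \eqref{e:small} gives the reverse inclusion.

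Finally, if $X$ came from a germ, then the recovered $\EE_r$ contains the original one. Both are independent complements of the increments of $b$ outside $[-r,r]$, so they are equal.
\end{proof}

\subsection{Twisted forms of the noise of splitting}
For subsets $\Sigma,\Sigma'$ of $\mathbb N_0$ write $\Sigma\sim\Sigma'$ if $\sum_{n\in\Sigma\triangle\Sigma'}1/(n+1)<\infty$. By Hjorth's theory of turbulence \cite{H}, this relation is not classifiable by countable structures. That is, no Borel assignment of countable structures to the sets $\Sigma$ turns it into isomorphism.

\begin{theorem}\label{t:wild}
There is a family of noises $\FF^\Sigma$, $\Sigma\subset\mathbb N_0$, each of which extends the Wiener noise by one fair sign at each local minimum, such that $\FF^\Sigma$ and $\FF^{\Sigma'}$ are isomorphic if and only if $\Sigma\sim\Sigma'$.
\end{theorem}

\begin{proof}
Let $M$ be the set of local minima. Put
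\[
V_n(t):=B_{t+r_n}-B_{t+r_{n+1}}-\int_{r_{n+1}}^{r_n}\frac{\dd s}{B_{t+s}-B_t}
\]
if the denominator is positive on $[r_{n+1},r_n]$, and $V_n(t):=0$ otherwise. Choose $c_n$ so that a centred Gaussian variable of variance $r_{n+1}$ exceeds it with probability $p_n:=1/(n+3)$. Let $\varepsilon^\Sigma_n:=-1$ if $n\in\Sigma$ and $V_n>c_n$, and $\varepsilon^\Sigma_n:=1$ otherwise. This is a twist; let $\FF^\Sigma$ be its noise. Fix $\Sigma,\Sigma'$, and write $\varepsilon_n:=\varepsilon_n^\Sigma\varepsilon_n^{\Sigma'}=\varepsilon_n^{\Sigma\triangle\Sigma'}$.

We use a classical fact. Given that the minimizer of $B$ on a bounded interval is $t$, the two paths $R^\pm_s=B_{t\pm s}-B_t$, run up to the ends of the interval, are independent Brownian meanders \cite{D}. Their law is equivalent to the law $\mathsf R_t$ of two independent three-dimensional Bessel processes started at zero \cite{I}. Under $\mathsf R_t$ the processes $V^\pm_s:=R^\pm_s-\int_0^s\dd u/R^\pm_u$ are independent Brownian motions, which generate the same filtrations as $R^\pm$. If $t+r_n$ lies in the interval, then $V_n(t)$ is the increment of $V^+$ over $[r_{n+1},r_n]$. For these $n$ the signs $\varepsilon_n$ are thus independent under $\mathsf R_t$. They equal $-1$ with probability $p_n\one_{\Sigma\triangle\Sigma'}(n)$.

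Suppose that $\Sigma\sim\Sigma'$. By Borel--Cantelli, a.s. at every $t\in M$ only finitely many $\varepsilon_n$ equal $-1$. The substitution $\eta'_n:=\eta_n\prod_{k\ge n}\varepsilon_k$ turns the recursion for $\Sigma$ into that for $\Sigma'$. The factor $\prod_{k\ge N_I}\varepsilon_k$ is $\GG_I\otimes\BB$-measurable. So the spaces of marks are isomorphic, and hence so are the noises.

Suppose now that the noises are isomorphic. The substitution $B\mapsto-B$ does not preserve $M$. So, by Corollary~\ref{c:wiener}, the two spaces of marks are isomorphic. An isomorphism has the form $\eta'_0=\sigma\eta_0$ for a sign $\sigma=\sigma(\omega,t)$. Then
\[
\sigma_I:=\sigma\prod_{n<N_I}\varepsilon_n=\eta'_{N_I}\eta_{N_I}
\]
is $\YY_I$-measurable and equals its own fibre mean. Hence it has a $\GG_I\otimes\BB$-measurable version.

Evaluate these functions at the minimizer on $I_0:=(0,1)$, for all rational $I\subset I_0$ that contain it. Condition on a typical value $t$ of the minimizer, and pass to $\mathsf R_t$. For $k$ so large that $[t-r_k,t+r_k]\subset I_0$, put
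\[
\sigma_k:=\sigma_{I_0}\prod_{N_{I_0}(t)\le n<k}\varepsilon_n.
\]
Choose a rational $I$ with $[t,t+r_{k+1}]\subset I\subset(t-r_k,t+r_k)$. Then $N_I(t)=k+1$ and $\sigma_k=\varepsilon_k\sigma_I$ a.s. So $\sigma_k$ is measurable for $V^\pm|_{[0,r_k]}$.

For $l>k$ the factors in $\sigma_k=\varepsilon_k\cdots\varepsilon_{l-1}\sigma_l$ are therefore independent. If $\Sigma\not\sim\Sigma'$, it follows that
\[
|\mathsf R_t[\sigma_k]|\le\prod_{n\ge k,\ n\in\Sigma\triangle\Sigma'}(1-2p_n)=0.
\]
Hence $\sigma_{I_0}$ is centred given the increments of $V^\pm$ after time $r_k$. As $k\to\infty$ these increments generate everything, so $\sigma_{I_0}=0$. This is impossible for a sign.
\end{proof}

\section{Local behaviour along stationary local random countable sets}\label{s:sets}

Let $\mathfrak G:=\bigcap_{r>0}\sigma(B|_{(-r,r)})$ be the germ $\sigma$-field, without completion. For $A\subset\Omega_0$ put $M^A:=\{t:\Delta_t\in A\}$. If $M$ is a stationary local random countable set and $A\in\mathfrak G$, then $M\cap M^A$ is again such a set.

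\subsection{Sets generated by rules}
For a compact interval $J$, let $\omega[J]$ be the pair formed by the length of $J$ and the path $\omega(\min J+\cdot)-\omega(\min J)$ on $[0,|J|]$. Call $J$ a \emph{cell} if its endpoints are distinct strict local minima of $\omega$.

A \emph{rule} is a sequence of Borel maps $\phi_n$, each defined on some Borel set. From an integer $k$ and from $\omega[J]$, the map $\phi_n$ computes an integer $k'$ and the position, relative to $\min J$, of a compact interval $J'\subset J$ with $|J'|\le\frac23|J|$. A \emph{run} is a sequence $(J_n,k_n)_{n\ge n_0}$ of cells and integers in which $(J_{n+1},k_{n+1})$ is computed from $(J_n,k_n)$ by $\phi_n$. The index $n_0$ and the first term are arbitrary. The \emph{limit} of a run is the point of $\bigcap_nJ_n$.

\begin{lemma}\label{l:rule}
The limits of all runs of a rule form a stationary local random countable set.
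\end{lemma}
\begin{proof}
The definition commutes with shifts. A tail of a run is a run. So the limits lying in $I$ are the limits of the runs that start from a cell contained in $I$. These cells have a $\GG_I$-measurable enumeration, and there are countably many choices of $n_0$ and $k_{n_0}$. For each choice, whether it yields a run and, if so, the limit of the run are Borel functions of the increments in $I$.
\end{proof}

\subsection{A criterion}
For a finite measure $\QQ$ on $\Omega_0$, let $\QQ^r$ be obtained by keeping the path on $[-r,r]$ and replacing its other increments by independent Brownian ones. Call a probability $\QQ$ \emph{admissible} if
\[
\QQ\ll\QQ^r\text{ for all }r>0,\qquad\text{and}\qquad\int_\RR(\Delta_t)_\star\QQ\,\dd t\ll\WW.
\]

\begin{theorem}\label{t:select}
For $A\in\mathfrak G$ the following are equivalent.
\begin{enumerate}[(A)]
\item $M^A$ a.s. contains a dense stationary local random countable set.
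\item There are an extension $\FF$ of the Wiener noise and an $f\in H(\FF|\GG)$ with $\WW[\mu_f(M^A)]>0$.
\item $\QQ(A)>0$ for some admissible $\QQ$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use twice the following observation about an operation $R$ that resamples some of the increments. For finite measures $\nu$ and $\nu'$,
\begin{equation}\label{e:resample}
\nu\ll\nu'\text{ and }R\nu'=\nu'\quad\Longrightarrow\quad\nu\ll R\nu.
\end{equation}
Indeed, the $\nu'$-density of $R\nu$ is a conditional expectation of that of $\nu$, and so is positive wherever the latter is.

(A)$\Rightarrow$(B). Attach fair signs to the set, and let $f$ be the sign at a measurably chosen point of it.

(B)$\Rightarrow$(C). For $k\in H$ put $\QQ_k[g]:=\WW[\int g(\Delta_t)\,\mu_k(\dd t)]$. Assume that $\|f\|=1$. Then $\QQ_f$ is a probability that charges $A$. If $\WW(G)=0$, then
\[
\int\QQ_f(\Delta_s\in G)\,\dd s=\WW\Big[\mu_f(\RR)\int\one_G(\Delta_s)\,\dd s\Big]=0.
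\]
Fix $r$. If $k\in H_I$ and $|I|\le r$, then $\QQ_k^r=\QQ_k$, since $\mu_k$ is $\GG_I$-measurable and carried by $I$. Take countably many such $I$ that cover $\RR$, and a sequence $(k_i)$ made up of dense subsets of these $H_I$. Choose $a_i>0$ with $\sum_ia_i\|k_i\|^2<\infty$. By \eqref{e:mu} and (M3), as in Lemma~\ref{l:atoms}, we have $\mu_f\ll\sum_ia_i\mu_{k_i}$ a.s. So $\QQ_f\ll\sum_ia_i\QQ_{k_i}$, and \eqref{e:resample} gives $\QQ_f\ll\QQ_f^r$.

(C)$\Rightarrow$(A). If $M^A$ contains a local minimum with positive probability, its intersection with the local minima is as required. So assume that a.s. it contains none.

\emph{Step 1: measures computed inside an interval.} Let $m$ be the image of $\QQ\otimes\dd t$ under $(\omega,t)\mapsto(\Delta_{-t}\omega,t)$. Define $m^{(r)}$ in the same way from $\QQ^r$. For bounded $I$, let $m|_I$ be the restriction of $m$ to $\{t\in I\}$. Let $m_I$ be the result of resampling, in $m|_I$, the increments outside $I$. By admissibility,
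\[
m|_I\ll\sum_{n\ge1}2^{-n}m^{(1/n)}|_{I^{1/n}}.
\]
The right side is unchanged by this resampling. So $m|_I\ll m_I$ by \eqref{e:resample}. If $I\subset I'$, resampling both sides outside $I'$ gives $m_{I'}|_I\ll m_I$.

By admissibility again, the first marginal of $m_I$ is absolutely continuous for $\WW$. Thus $m_I=\WW(\dd\omega)\nu_I(\dd t)$, where $\nu_I$ is a finite measure on $I$ and a Borel function of the increments in $I$. By the shift invariance of $m$, we may take $\nu_{(s,s+l)}$ to be identically the translate by $s$ of $\nu_{(0,l)}\circ\Delta_s$. For each pair $I\subset I'$ we have
\begin{equation}\label{e:ac}
\nu_{I'}|_I\ll\nu_I\quad\text{a.s.}
\end{equation}
Absolute continuity is a Borel relation between finite measures. So, by Fubini's theorem, for a.e. path \eqref{e:ac} holds for almost all nested pairs of intervals of rational lengths. Here ``almost all'' refers to Lebesgue measure on the left endpoints.

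Enumerate the positive rationals as $(l_i)$. For compact $J$ put
\[
\lambda_J:=\sum_i2^{-i}\int_{\{s:(s,s+l_i)\subset J\}}\frac{\nu_{(s,s+l_i)}}{1+\nu_{(s,s+l_i)}(\RR)}\,\dd s.
\]
This is a finite measure on the interior of $J$. Seen from $\min J$, it is a Borel function of $\omega[J]$. Almost surely,
\begin{equation}\label{e:nested}
\lambda_J|_{\operatorname{int}J'}\ll\lambda_{J'}\quad\text{for all compact }J'\subset J.
\end{equation}
Indeed, let $D\subset\operatorname{int}J'$ be $\lambda_{J'}$-null. Then $\nu_I(D)=0$ for almost all $I\subset J'$. For almost every $I'$ it follows that $\nu_{I'}(D\cap I)=0$ for almost all $I\subset I'\cap J'$. Countably many of these $I$ cover $I'\cap\operatorname{int}J'$, so $\nu_{I'}(D)=0$.

Let $(g_k)$ enumerate the non-negative step functions with rational values and breakpoints. Let $\lambda_{J,k}$ be the measure $g_k(\cdot-\min J)\cdot\lambda_J$, divided by its mass if that exceeds one. These measures are dense, in total variation, among the subprobabilities that are absolutely continuous for $\lambda_J$.

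\emph{Step 2: a closed target.} Since $A$ is a germ event, resampling outside $I$ does not change $M^A\cap I$. So $\WW[\nu_I(M^A)]=|I|\,\QQ(A)>0$, and hence $\WW[\lambda_{[0,1]}(M^A)]>0$. Let $J_0$ be the cell between the minimizers of $B$ on $(-1,0)$ and on $(1,2)$. Then $\lambda_{J_0}\ge\lambda_{[0,1]}$. By inner regularity there are an integer $k_0$ and a compact set $A'\subset A$ such that
\[
c:=\WW[\lambda_{J_0,k_0}(F)]>0,\qquad\text{where }F:=M^{A'}.
\]
The random set $F$ is closed, because $t\mapsto\Delta_t\omega$ is continuous.

\emph{Step 3: the rule.} We use the method of conditional expectations, familiar from derandomization. Suppose that the random pair $(J_n,k_n)$ has been defined. Put $\mu:=\lambda_{J_n,k_n}$ and $\mathcal S_n:=\sigma(k_n,\omega[J_n])$. Cut $J_n$ into two cells at a strict local minimum in its middle third, chosen as a Borel function of $\omega[J_n]$. Let $q',q''$ be the $\mu$-masses of the interiors of the two cells. Let $\mu',\mu''$ be the normalized restrictions of $\mu$ to them, taken to be zero where the mass vanishes. Since $F$ contains no local minimum,
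\[
\mu(F)=q'\mu'(F)+q''\mu''(F)\quad\text{a.s.}
\]
The weights are $\mathcal S_n$-measurable, and $q'+q''\le1$.

Let $J_{n+1}$ be the cell that corresponds to the larger of $\WW[\mu'(F)|\mathcal S_n]$ and $\WW[\mu''(F)|\mathcal S_n]$, the left one in case of a tie. Let $\mu^*$ be its normalized measure. Then $\WW[\mu^*(F)]\ge\WW[\mu(F)]$. By \eqref{e:nested} there is a.s. a least integer $k_{n+1}$ with
\[
\|\lambda_{J_{n+1},k_{n+1}}-\mu^*\|\le c\,2^{-n-2}.
\]
Both choices are Borel functions of $(k_n,\omega[J_n])$. They define $\phi_n$.

By induction $\WW[\lambda_{J_n,k_n}(F)]\ge c/2$. So the decreasing events $\{J_n\cap F\ne\emptyset\}$ have probability at least $c/2$. As $F$ is closed, the limit of the run $(J_n,k_n)$ lies in $F\subset M^A$ with probability at least $c/2$. Let $M$ be the set that Lemma~\ref{l:rule} attaches to our rule. Then $M\cap M^A$ is a stationary local random countable set that is not a.s. empty. Hence it is dense.
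\end{proof}

\begin{example}
Wiener measure is admissible. So every germ event of probability one occurs at all points of some dense stationary local random countable set. For instance, there is such a set along which the law of the iterated logarithm holds on both sides.
\end{example}

\subsection{Failure of decomposition into minimal sets}
A dense stationary local random countable set is \emph{minimal} if it has no proper subset of the same kind \cite[Section~6]{VW}.

\begin{proposition}\label{p:nonminimal}
Some stationary local random countable set over the Wiener noise is not a countable union of minimal ones.
\end{proposition}

\begin{proof}
Take integers $1\le i_n\le n$ such that every positive integer occurs infinitely often. We define a rule, together with a run that starts from the cell $J_0$ above. The integer $k_n$ will code a string of signs $(s_1,\ldots,s_n)$.

Suppose that $(J_{n-1},k_{n-1})$ is given. Minimizers over disjoint rational intervals are independent and have densities. So, for fixed $l>0$, a.s. no cell has length $l$. Let $s_n$ be $1$ or $-1$ according to whether $|J_{n-1}|$ exceeds a median of its conditional law given $k_{n-1}$. This is a fair sign, independent of $k_{n-1}$.

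Brownian paths are nowhere monotone. By telescoping, a.s. for all small $h$ there is a $t$ such that $[t,t+h]\subset\operatorname{int}J_{n-1}$ and $s_{i_n}(B_{t+h}-B_t)>0$. Both properties then hold for all $t$ in some cell of length at most $\frac23|J_{n-1}|$. Choose a deterministic $h_n<1/n$ for which such a cell exists with probability at least $1-2^{-n}$. Let $J_n$ be such a cell, selected as a Borel function of $k_{n-1}$ and $\omega[J_{n-1}]$. If there is none, select any short enough cell inside $J_{n-1}$.

Let $S$ be the limit of this run, and let $M\ni S$ be the set given by Lemma~\ref{l:rule}. The functions
\[
\ell_i:=\limsup_{n\to\infty,\ i_n=i}\operatorname{sgn}B_{h_n}
\]
are $\mathfrak G$-measurable. By Borel--Cantelli, $\ell_i(\Delta_S)=s_i$ a.s. So the sequence $(\ell_i(\Delta_S))_i$ has an atomless law.

On the other hand, let $M'$ be minimal. Each set $\{t\in M':\ell_i(\Delta_t)=x\}$ is stationary and local, so it is a.s. empty or a.s. equal to $M'$. Thus $(\ell_i(\Delta_t))_i$ is a.s. one deterministic sequence for all $t\in M'$. It follows that $\WW(S\in M')=0$. Hence $M$ is not a countable union of minimal sets.
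\end{proof}

\end{document}
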